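# The exact cyclicity of sliding cycles through a regularized two-fold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Huzak, Perez and Yao bounded the number of limit cycles produced by a sliding cycle through a regularized two-fold when the sliding vector field has zeros. They left open the cases of equal multiplicities and of equal eigenvalue ratios at the two corners. We determine the exact maximal cyclicity of every such cycle. This settles both open cases, lowers three of their bounds, and holds without their restriction on the parameters. For every base system and every regularization function, each finite bound is attained by a polynomial perturbation of explicit degree.

## 1. Setting and results

### 1.1. Hypotheses

Let $Z^\pm=(X^\pm,Y^\pm)$ be $C^\infty$ planar vector fields, acting in $\pm y>0$. Let $L=[\eta_-,\eta_+]$ with $\eta_-<0<\eta_+$. We call $\eta_\pm$ the *corners*, and $L_-=(\eta_-,0)$, $L_+=(0,\eta_+)$ the *sides*. We assume the following.

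- **(H1)** $Y^\pm(x,0)=\pm x\,a^\pm(x)$, with $a^\pm>0$ on $L$.
- **(H2)** Put $\theta=a^-/(a^++a^-)$. The sliding vector field
$$f(x)=\theta(x)X^+(x,0)+(1-\theta(x))X^-(x,0)$$
satisfies $f\ge0$ on $L$ and $f(0)>0$. It vanishes to finite order $m_\pm\ge0$ at $\eta_\pm$.
- **(H3)** A regular orbit of $Z^-$ runs from $(\eta_+,0)$ to $(\eta_-,0)$ through $\{y<0\}$.
- **(H4)** The function $\phi:\mathbb R\to[0,1]$ is smooth, $\phi(-\infty)=0$, $\phi(+\infty)=1$, and $\phi'>0$ wherever $0<\phi<1$. The function $t\mapsto\phi(-1/t)$ extends smoothly to $t=0^+$.

These conditions follow from assumptions (A1)–(A4) of [HHPY]. The *sliding cycle* $\Gamma$ is the union of $L\times\{0\}$ and the arc in (H3).

An *unfolding* is any smooth family $Z_c^\pm$, $c\in\mathbb R^l$, with $Z_0^\pm=Z^\pm$. Its regularization is
$$(\dot x,\dot y)=\phi(y/\varepsilon)\,Z_c^++\bigl(1-\phi(y/\varepsilon)\bigr)Z_c^-.\tag{1}$$
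The *cyclicity* of $\Gamma$ in (1) is the least $N$ with the following property: for some $\delta>0$, whenever $0<\varepsilon<\delta$ and $|c|<\delta$, at most $N$ limit cycles lie within Hausdorff distance $\delta$ of $\Gamma$.

### 1.2. Invariants

Put $x_+(s)=\eta_+-s$. Let $(x_-(s),0)$ be the point where the $Z^-$-orbit of $(x_+(s),0)$ returns to $y=0$. Then $x_-'>0$. Write $\Gamma_s$ for the cycle with corners $x_\pm(s)$. Define
$$\kappa(x)=x\,(a^++a^-)(x)\,\phi'\bigl(\phi^{-1}(\theta(x))\bigr),\qquad H_\pm(s)=\frac{f(x_\pm(s))}{|\kappa(x_\pm(s))\,x_\pm'(s)|},\qquad G=H_+-H_-.$$
The function $H_\pm$ has order $m_\pm$ at $0$. If $m_\pm=1$, then $H_\pm'(0)=|f'/\kappa|(\eta_\pm)$ is the rescaled eigenvalue ratio $\rho_\pm$ of [HHPY].

Let $\mu\in\{0,1,\dots,\infty\}$ be the order of $G$ at $0$. If $\mu<\infty$, let $\gamma=\pm1$ be the sign of $G(s)$ for small $s>0$. Note that $\mu=\min(m_-,m_+)$ if $m_-\neq m_+$.

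Call a side *obstructed* if it contains a zero of $f$. For small $s>0$ put
$$I_\pm(s)=\int_{x_\pm(s)}^0\frac{\kappa}{f}\,dx\in[-\infty,0).$$
This equals $-\infty$ exactly when $L_\pm$ is obstructed. Unless both sides are obstructed, define the slow divergence integral and its limit by
$$I=I_--I_+,\qquad I_*=\lim_{s\downarrow0}I(s)\in[-\infty,\infty].$$
**If both sides are obstructed, put $I_*=0$.**

The limit exists. If one side is obstructed, $I$ is identically $+\infty$ or $-\infty$. If neither is, then
$$I_\pm'=1/H_\pm,\qquad I'=G/(H_-H_+).\tag{2}$$
In that case $I$ extends smoothly to $0$ if $\mu\ge m_-+m_+$, and $I_*=-\gamma\cdot\infty$ otherwise.

Finally, call $\Gamma$ *exceptional* if $m_-=m_+=m\in\{0,1\}$ and $\mu\ge2m$. This means that both corners are regular, or that both are hyperbolic with $\rho_-=\rho_+$.

### 1.3. Previous results

For $f>0$ on $L$, the cyclicity is at most $1+\operatorname{ord}_0I$, and $k$ simple zeros of $I$ produce $k+1$ limit cycles. This is due to Huzak and Kristiansen [HK]. Huzak, Kristiansen, Perez and da Silva [HKPS] extended it to cycles on the side of a visible fold. They also proved the bound $1$ for piecewise linear systems with one hyperbolic corner.

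For general $f$ with zeros, the best results I know are those of Huang, Huzak, Perez and Yao [HHPY, Theorems 2.2–2.5]. They build on the work of De Maesschalck and Dumortier [DD] on canard cycles, and are listed in the table below. They are upper bounds only, proved in the region $|\lambda|\ll\sqrt\varepsilon$, where $\lambda$ is the parameter that splits the two-fold. The cases marked "open" are explicitly left to future work there.

### 1.4. The main theorem

Define
$$\mathcal N=\begin{cases}2m+1&\text{if $\Gamma$ is exceptional and }I_*\ne0,\\ \mu+1&\text{if $\Gamma$ is not exceptional, $\mu<\infty$ and }\gamma I_*<0,\\ \mu+2&\text{in all other cases.}\end{cases}$$

**Theorem.** *Assume (H1)–(H4). The supremum of the cyclicity of $\Gamma$ over all unfoldings equals $\mathcal N$. More precisely:*

**(a)** *If $\mathcal N<\infty$, then in every unfolding, for small $(\varepsilon,c)$, system (1) has at most $\mathcal N$ periodic orbits near $\Gamma$, counted with multiplicity.*

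**(b)** *Let $N$ be an integer with $1\le N\le\mathcal N$. Keep $Z^-$ fixed and unfold $Z^+$ as*
$$Z^++(\chi(x),\lambda),\qquad \chi\text{ a polynomial of degree at most }2(N+m_-+m_+).\tag{3}$$
*There are parameter values with $\varepsilon$, $\chi$ and $\lambda/\sqrt\varepsilon$ arbitrarily small for which (1) has $N$ hyperbolic limit cycles arbitrarily close to $\Gamma$.*

| Corners | Upper bound in [HHPY] | Exact value $\mathcal N$ |
|---|---|---|
| $m_\pm=0$, some side obstructed | $\mu+2$ | $\mu+2$ if both sides are obstructed, otherwise $1$ |
| Exactly one corner singular | $2$ if the side of the regular corner is obstructed, otherwise $1$ | the same |
| $m_-\ne m_+$, $m=\min m_\pm\ge1$ | $m+2$ | $m+2$ if the side with smaller multiplicity is obstructed, otherwise $m+1$ |
| $m_\pm=1$, $\rho_-\ne\rho_+$ | $3$ if some side is obstructed, otherwise $2$ | $3$ if the side with larger $\rho$ is obstructed, otherwise $2$ |
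| $m_\pm=1$, $\rho_-=\rho_+$ | open | $3$ if $I_*\ne0$, otherwise $\mu+2$ |
| $m_-=m_+\ge2$ | open | $\mu+1$ if $\mu<\infty$ and $\gamma I_*<0$, otherwise $\mu+2$ |

By (b), these values are also exact in the restricted parameter region of [HHPY]. When $\mathcal N=\infty$, no bound holds for all unfoldings, although a particular family may still have finite cyclicity.

**Example.** Take $Z^-=(-1,-x)$, $Z^+=(1+2f(x),x)$ and $L=[-1,1]$, with
$$f=(1-x^2)^m\bigl(1+\tfrac12x(1-x^2)^j\bigr),\qquad m,j\ge0.$$
Then $\mu=m+j$, $\gamma=1$ and $I_*<0$. Hence $\mathcal N=1$ for $m=0$, $\mathcal N=\min(j+2,3)$ for $m=1$, and $\mathcal N=m+j+1$ for $m\ge2$. Thus, for corners of a fixed multiplicity $m\ge2$, a finite nonzero $I_*$ does not by itself bound the cyclicity.

**Method.** Applying Rolle's theorem to a difference map, with normal forms at the corners, comes from [DD] and [HHPY]. The bound $\mu+2$ is a natural extension of their argument. The passage from zeros of $I$ to limit cycles follows [D] and [HK]. The new ingredients are the two refinements in Section 3 and the convexity construction in Section 4. We derive the estimates on the difference map directly from Fenichel's theorem, without blow-up.

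## 2. The difference map

Fix an unfolding. After a translation in $x$ depending smoothly on $c$, we may assume $Y_c^-(0,0)=0$. Put $\lambda=Y_c^+(0,0)$, so that
$$Y_c^+(x,0)=\lambda+xa_c^+(x),\qquad Y_c^-(x,0)=-xa_c^-(x).$$
Write $p=(\varepsilon,c)$. The letters $b,C$ denote positive constants independent of small $p$.

Fix $d>0$ so small that:

- the cycles $\Gamma_s$, $|s|\le2d$, are defined, satisfy (H1), and cross a common transversal $S\subset\{y<0\}$, which we parametrize by $s$;
- $H_\pm>0$ on $(0,2d]$.

**Proposition 1.** *Fix $k\ge2$. There is $C_0>0$ such that for small $p$ with $\varepsilon>0$ there exist:*

- *functions $H_\pm^p$, converging to $H_\pm$ in $C^k[-d,d]$ as $p\to0$;*
- *a set $D_p\subset[-d,d]$, empty or an interval containing $d$, on which $H^p_\pm>0$;*
- *smooth functions $\Delta_\pm$ on $D_p$.*

*With $\Delta=\Delta_--\Delta_+$, they have the following properties.*

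1. *Every periodic orbit close to $\Gamma$ meets $S$ at exactly one point $s$, which is close to $0$ and lies in $D_p$. A point $s\in D_p$ is periodic if and only if $\Delta(s)=0$, and the multiplicities agree. The distance from this orbit to $\Gamma_s$ tends to $0$ as $p\to0$, uniformly in $s$.*
2. *$\Delta_\pm'=-e^{J_\pm/\varepsilon}$, where $J_\pm'=(1+R_\pm)/H_\pm^p$ and $\|R_\pm\|_{C^k(D_p)}\to0$.*
3. *Fix $s\in(0,d]$ and let $p\to0$ with $D_p\neq\emptyset$. Then eventually $s\in D_p$, and $J_\pm(s)\to I_\pm(s)$.*
4. *Suppose $f>0$ on $L$ and $|\lambda|\le C_0\varepsilon$. Then $[0,d]\subset D_p$, and $J_\pm\to I_\pm$ uniformly on $[0,d]$. Moreover $\Delta(0)$ is continuous in $p$, and has the sign of $\lambda$ when $|\lambda|=C_0\varepsilon$.*

**Proof.** The substitution $(x,t)\mapsto(-x,-t)$ preserves the hypotheses, exchanges the sides and changes the sign of $\lambda$. It therefore suffices to construct the objects with index $-$, by following orbits forward from $S$.

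Put $\theta_c=a_c^-/(a_c^++a_c^-)$ and $w_c=\phi^{-1}\circ\theta_c$. With $y=\varepsilon w$ and rescaled time, (1) becomes
$$\dot x=\varepsilon A,\qquad \dot w=x(a_c^++a_c^-)\bigl(\phi(w)-\theta_c\bigr)+\lambda\phi(w)+\varepsilon B.\tag{4}$$
Here $A,B$ are smooth in $(x,w,p)$, and $A(x,w_0(x),0)=f(x)$. At $p=0$, the critical curve $w=w_0(x)$ has normal eigenvalue $\kappa(x)$.

*Step 1: the equation near the two-fold.* Put $z=w-w_c(x)$. Choose a small box $|x|\le2r$, $|z|\le z_0$ on which $A>0$, with $2r<|x_\pm(2d)|$. In this box the orbits solve
$$\varepsilon\frac{dz}{dx}=\Phi:=xz\,q+\Theta,\qquad\Theta=\lambda\Psi_1+\varepsilon\Psi_2.\tag{5}$$
The functions $q,\Psi_1,\Psi_2$ are smooth in $(x,z,p)$, with $\Psi_1=\phi/A$ and $x\,q(x,0,0)=\kappa(x)/f(x)$. Shrinking the box, we may assume that $q$, $\partial_z(zq)$ and $\Psi_1$ are at least $b$. Fix $C_0$ so that $\pm\Theta\ge\varepsilon$ whenever $\pm\lambda\ge C_0\varepsilon$.

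Along a solution in the box starting at $x=\xi$,
$$z(x)=U(x,\xi)z(\xi)+\frac1\varepsilon\int_\xi^xU(x,t)\,\Theta\,dt,\qquad U(x,t)=\exp\Bigl(\frac1\varepsilon\int_t^x\tau q\,d\tau\Bigr).\tag{6}$$

Since $f(0)>0$, there is a sign $\sigma$ with $X^\sigma(0,0)>0$. The first component of (1) is affine in $\phi$. Hence, for small $r,z_0,y_0$, we have $\dot x>0$ on
$$\Omega=\{|x|\le r/2,\ |y|\le y_0,\ \sigma z\ge-z_0\}.$$
We also take $r,y_0$ so small that the arc in (H3) misses $\{|x|\le r,\ |y|\le y_0\}$.

*Step 2: a normal form.* Let $K=[\bar x,-r/2]$, with $\bar x$ slightly smaller than $x_-(-2d)$. Over a neighbourhood of $K$ the critical curve is normally attracting. Fenichel's theorem [F, J] gives a slow manifold and a stable fibration of any prescribed finite smoothness, jointly in the variables and $p$. Straightening them gives coordinates in which
$$\dot u=\varepsilon f_p(u),\qquad\dot v=\kappa_p(u,v)\,v.$$
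Here $u=x$ when $\varepsilon=0$, and $v=w-w_0(x)$ when $p=0$. Also $f_0=f$ and $\kappa_0(u,0)=\kappa(u)$. We take the smoothness large compared with $k$.

To linearize the second equation, cut off $f_p$ outside $K$ and put
$$\psi_p(u,v)=\int_0^\infty\bigl[\kappa_p(u(t),v(t))-\kappa_p(u(t),0)\bigr]dt.$$
For small $v$ we have $\partial_v(\kappa_pv)\le-2b$. By induction in the variational equations, the derivatives of $u(t)$ with respect to the initial data are $O(e^{C\varepsilon t})$, while $v(t)$ and its derivatives are $O(e^{-bt})$. The integrand contains a factor $v(t)$. So the integral converges in $C^{k+3}$ uniformly in $p$, and $\psi_p\to\psi_0$ in $C^{k+3}$.

The coordinate $V=ve^{\psi_p}=v+O(v^2)$ now gives, for $u\in K$,
$$\dot u=\varepsilon f_p(u),\qquad\dot V=\kappa_p(u,0)\,V.\tag{7}$$

*Step 3: entry.* Fix a small $V_0>0$. We claim that the orbit of $s\in S$ reaches $V=-V_0$ at a point $u=u_p(s)$, where $u_p\to x_-$ in $C^{k+2}[-2d,2d]$.

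Choose $W>0$ large, so that $\phi(-W)<\min_K\theta$. By (H4), system (1) converges smoothly to $Z^-$ on compact subsets of $y<0$. This handles the transition from $S$ to $y=-y_1$, for any fixed small $y_1>0$.

For $-y_1\le y\le-\varepsilon W$ and $x\in K$, we have $\dot y\ge b$ in (1). The slope $dx/dy$ and its $x$-derivatives are bounded there independently of $p$ and $y_1$. So the transition across this strip is $O(y_1)$-close to the identity in $C^{k+2}$.

Finally, the transition from $w=-W$ to $V=-V_0$ is a regular transition of (4), and it preserves $x$ at $p=0$. Letting $p\to0$ and then $y_1\to0$ proves the claim.

*Step 4: sliding.* Define
$$H=H_-^p=-\frac{f_p(u_p)}{\kappa_p(u_p,0)\,u_p'},\qquad D_p^-=\{s\in[-d,d]:f_p>0\text{ on }[u_p(s),-r]\}.$$
Then $H\to H_-$ in $C^{k+1}[-2d,2d]$. If $s\in[-d,d]\setminus D_p^-$, then by (7) its orbit tends to an equilibrium or exits through $u=\bar x$. In neither case is it a periodic orbit close to $\Gamma$.

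If $s\in D_p^-$, the orbit reaches $u=-r$ at
$$V=E(s)=-V_0\exp\Bigl(\frac1\varepsilon\int_{u_p(s)}^{-r}\frac{\kappa_p(u,0)}{f_p(u)}\,du\Bigr),\qquad\text{and}\quad\varepsilon HE'=E.\tag{8}$$
We claim that
$$\|E\|_{C^k(D_p^-)}\le Ce^{-b/\varepsilon},\tag{9}$$
even though $H$ may be arbitrarily small on $D_p^-$.

Let $C_1$ bound $|H|$ and $|H'|$. For $t\in[s,2d]$ we have $0<H(t)\le H(s)+C_1(t-s)$. Hence, for $j\le k$ and small $\varepsilon$,
$$|E(s)|\le V_0\exp\Bigl(-\frac1\varepsilon\int_s^{2d}\frac{dt}{H}\Bigr)\le V_0\Bigl(1+\frac{C_1d}{H(s)}\Bigr)^{-1/(C_1\varepsilon)}\le C\,H(s)^j(1+d)^{-1/(C_1\varepsilon)}.$$
Differentiating $E'=E/(\varepsilon H)$ gives $|E^{(j)}|\le C|E|(\varepsilon H)^{-j}$. This proves (9).

*Step 5: passage to $x=0$ when $|\lambda|\le C_0\varepsilon$.* In the coordinates $(x,z)$, write the section $u=-r$ as $V\mapsto(\xi(V),\zeta(V))$. Since $u=x$ at $\varepsilon=0$, the function $(\xi+r)/\varepsilon$ is bounded in $C^{k+2}$. Also $\zeta\to0$ and $\zeta'\to1$ as $(V,p)\to0$.

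For $t\le x\le0$ we have $U(x,t)\le e^{-b(x-t)^2/(2\varepsilon)}$. Since $\Theta=O(\varepsilon)$, (6) gives $|z(x)|\le|\zeta|+C\sqrt\varepsilon$. So for small $V$ the orbit stays in the box, and it reaches $x=0$ at a point $z=P(V)$. The first variational equation gives
$$P'(V)=\Lambda(V)\exp\Bigl(\frac1\varepsilon\int_\xi^0\partial_z\Phi\,dx\Bigr),\qquad\Lambda=\zeta'-\frac{\xi'}{\varepsilon}\,\Phi(\xi,\zeta,p).$$
The factor $\Lambda$ is bounded in $C^{k+1}$ and tends to $1$ as $(V,p)\to0$. Therefore
$$\varepsilon\log P'(V)\to\int_{-r}^0\frac\kappa f\,dx\qquad\text{as }(V,p)\to0.\tag{10}$$

For $x\le0$ we have $\partial_z\Phi\le C\varepsilon$, so the forward propagator of the variational equation is bounded. Each higher variational equation has the same propagator. Its forcing is $\varepsilon^{-1}$ times a polynomial, with bounded coefficients, in the lower derivatives. Its initial value is bounded by a power of $1/\varepsilon$. By induction, so are the $V$-derivatives of the solution up to order $k+1$. The formula for $P'$ then gives
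$$\|(\log P')'\|_{C^k}\le C\varepsilon^{-C}.\tag{11}$$

Put $\Delta_-=P\circ E$. By (8), $\Delta_-'=-e^{J_-/\varepsilon}$ with
$$J_-=\varepsilon\log|E|+\varepsilon\log P'(E)-\varepsilon\log(\varepsilon H).\tag{12}$$
Differentiating gives $J_-'=(1+R_-)/H$, where
$$R_-=-\varepsilon H'+E\cdot(\log P')'(E).$$
By (9) and (11), $\|R_-\|_{C^k(D_p^-)}\to0$.

*Step 6: no periodic orbit is close to $\Gamma$ when $|\lambda|\ge C_0\varepsilon$.* By symmetry assume $\lambda\ge C_0\varepsilon$, so that $\Theta\ge\varepsilon$. By Step 4 we need only consider $s\in D_p^-\cap D_p^+$.

For $\xi\le t\le x\le-r/2$ we have
$$e^{-C(x-t)/\varepsilon}\le U(x,t)\le e^{-b(x-t)/\varepsilon}.$$
By (6), the forward orbit of $s$ satisfies $|z|\le|\zeta|+C\sup|\Theta|$ up to $x=-r/2$, so it stays in the box. It also satisfies $z(-r/2)\ge b\varepsilon-Ce^{-b/\varepsilon}>0$. In the same way, the backward orbit reaches $x=r/2$ inside the box with $z<0$.

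Orbits cross $z=0$ only upwards. Suppose the orbit of $s$ is periodic and close to $\Gamma$, so that it cannot leave $\Omega$ through $|y|=y_0$.

- If $\sigma=+$, the forward orbit stays in $z>0$ and reaches $x=r/2$.
- If $\sigma=-$, the backward orbit stays in $z<0$ and reaches $x=-r/2$.

In either case the orbit meets a vertical side of $\Omega$ at two distinct points. This is impossible, because a planar periodic orbit meets a transversal arc at most once.

*Step 7: conclusion.* Put $D_p=D_p^-\cap D_p^+$ if $|\lambda|\le C_0\varepsilon$, and $D_p=\emptyset$ otherwise. The maps $\Delta_-$ and $\Delta_+$ are the forward and backward transitions from $S$ to the transversal $\{x=0,\ |z|\le z_0\}$. With Steps 3, 4 and 6, this gives property 1. Step 5 gives property 2.

For property 3, note that $H^p_\pm>0$ on $[s,d]$ for small $p$, so $s\in D_p$. By (8),
$$\varepsilon\log|E(s)|\to\int_{x_-(s)}^{-r}\frac\kappa f\,dx.$$
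This follows from uniform convergence if $L_-$ is unobstructed, and from Fatou's lemma otherwise. Now apply (10) and (12).

If $f>0$ on $L$, this argument is uniform in $s\in[0,d]$. At $\lambda=C_0\varepsilon$, the signs and the barrier $z=0$ in Step 6 give $\Delta_->0>\Delta_+$. At $\lambda=-C_0\varepsilon$ the signs are reversed. Transition maps depend continuously on parameters, so property 4 follows. ∎

## 3. Proof of the upper bound

Suppose that $\mathcal N<\infty$ and that (a) fails. Apply Proposition 1 with $k=\max(2,\mu)$ if $\mu<\infty$, and with $k=2$ otherwise. All zeros below are counted with multiplicity.

Along some sequence $p\to0$, the function $\Delta$ has $\mathcal N+1$ zeros in $D_p$ that tend to $0$. The zeros of $\Delta'$ are those of $J=J_--J_+$. By Rolle's theorem, $J$ has zeros $s_1\le\dots\le s_{\mathcal N}$ tending to $0$. Moreover
$$J'=\frac{G_p}{H_-^pH_+^p},\qquad G_p=H_+^p(1+R_-)-H_-^p(1+R_+),\qquad\|G_p-G\|_{C^k(D_p)}\to0.$$
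If $\mu<\infty$, then $G_p^{(\mu)}$ does not vanish near $0$. Hence, for small fixed $\delta>0$ and small $p$,
$$J'\text{ has at most }\mu\text{ zeros in }D_p\cap[-\delta,\delta].\tag{13}$$
We treat the three lines of the definition of $\mathcal N$ in reverse order.

**The case $\mathcal N=\mu+2$.** Rolle's theorem gives $\mu+1$ zeros of $J'$, contradicting (13).

**The case $\mathcal N=\mu+1$, $\gamma I_*<0$.** Choose $\delta$ so small that also $\gamma I(\delta)<0<\gamma G(\delta)$. By properties 2 and 3, $J(\delta)J'(\delta)<0$ for small $p$.

Thus $J^2$ vanishes at $s_{\mathcal N}$ and has negative derivative at $\delta$. It therefore has a positive maximum in $(s_{\mathcal N},\delta)$, where $J'=0$. Rolle's theorem gives $\mu$ further zeros of $J'$ in $[s_1,s_{\mathcal N}]$. This contradicts (13).

**The exceptional case $\mathcal N=2m+1$, $I_*\ne0$.** We claim that $|J'|\le C$ on $[s_{\mathcal N},\delta_0]$, with $C$ and $\delta_0>0$ independent of $p$. For $m=0$ this holds because $H^p_\pm\ge b$ near $0$.

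For $m=1$, the three zeros of $J$ give two zeros $t_1\le t_2\le s_3$ of $G_p$ in $D_p$. Since $G_p''$ is bounded,
$$|G_p(s)|\le C(s-t_1)(s-t_2)\le C(s-t_1)^2\qquad(s\ge s_3).$$
On a fixed interval $[-\delta_0,\delta_0]$ we have $(H_\pm^p)'\ge b$. Since $H^p_\pm(t_1)>0$, it follows that $H_\pm^p(s)>b(s-t_1)$ on $[s_3,\delta_0]$. The claim follows.

Because $J(s_{\mathcal N})=0$, we get $|J(\delta)|\le C(\delta-s_{\mathcal N})$ for each fixed $\delta\in(0,\delta_0]$ and small $p$. Letting $p\to0$ gives $|I(\delta)|\le C\delta$. Hence $I_*=0$, a contradiction.

This proves (a). ∎

## 4. Proof of sharpness

Fix an integer $N$ with $1\le N\le\mathcal N$, and put $M=N-1+m_-+m_+$. Let $\mathcal P$ be the space of polynomials of degree at most $2M+2=2(N+m_-+m_+)$.

At $\lambda=0$, the perturbation (3) leaves $\theta$, $\kappa$, $x_\pm$ and $\Gamma$ unchanged. It replaces $f$ by $g=f+\theta\chi$. We write $H_\pm[g]$, $G[g]$, $I[g]$, $\mu[g]$ and so on for the quantities of Section 1.2 formed from $g$. Both $H_\pm[g]$ and $G[g]$ are linear in $g$. Put
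$$\omega=\theta\cdot\bigl((x-\eta_-)(\eta_+-x)\bigr)^M.$$

We first remove all zeros of $f$, in a way that creates a zero of $I$ of high order.

**Proposition 2.** *Arbitrarily close to $f$ there is $g\in f+\theta\mathcal P$ with $g>0$ on $L$ and $I[g](s)=O(s^{N-1})$.*

**Proof.** If $N=1$, take $f+\tau\theta$ with $\tau>0$ small. Otherwise put $n=N-2$, so that $0\le n\le\mu$ and $n<M$. Consider the affine space
$$\mathcal A=\{g\in f+\theta\mathcal P:\ G[g]=O(s^n)\},$$
which contains $f$. For $g>0$ on $L$, put $\mathcal I(g)=I[g](0)=\int_L\kappa/g$. Let $\mathcal C_\pm$ be the closure in $\mathcal A$ of
$$\{g\in\mathcal A:\ g>0\text{ on }L,\ \pm\mathcal I(g)>0\}.$$
It suffices to prove
$$f\in\mathcal C_+\cap\mathcal C_-.\tag{14}$$
Indeed, the positive elements of $\mathcal A$ in any ball about $f$ form a convex set. By (14), the continuous function $\mathcal I$ takes both signs on this set, so it vanishes at some $g$. Then (2) gives $I[g]=O(s^{n+1})$.

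*Auxiliary functions.* The space $\theta\mathcal P$ contains functions with the following properties.

- $g_0>0$ on $L$, and $H_\pm[g_0]=1+O(s^M)$.
- $H_\pm[g_1]=s+O(s^M)$.
- For each sign, $e_\pm>0$ in the interior of $L$, $H_\pm[e_\pm]=s^n+O(s^M)$, and $H_\mp[e_\pm]=O(s^M)$.
- For each interior point $x_0$, the function $h_{x_0}$ is nonnegative on $L$, vanishes there only at $x_0$, and satisfies $H_\pm[h_{x_0}]=1+O(s^M)$.

To construct the first three, match the jets at $\eta_\pm$ by Hermite interpolation in degree $2M-1$. Where positivity is required, add a large multiple of $\omega$. For the last, apply the same construction to $h_{x_0}/(x-x_0)^2$. Adding multiples of these functions, of $\omega$, or of $x\omega$ preserves $\mathcal A$.

Call $g\in\mathcal A$ *tame* if $g>0$ in the interior of $L$ and $m_\pm[g]\le m_\pm$.

**Claim A.** *If $g\in\mathcal A$ is nonnegative on $L$ and vanishes at some $x_0\in L_\pm$, then $g\in\mathcal C_\pm$.*

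Fix $\beta>0$ and consider $g+\beta h_{x_0}+\tau g_0$ as $\tau\downarrow0$. The part of $\mathcal I$ over $L_\pm$ tends to $\pm\infty$ by monotone convergence. The other part stays bounded. Thus $g+\beta h_{x_0}\in\mathcal C_\pm$. Now let $\beta\to0$.

**Claim B.** *If $g$ is tame and $\pm I_*[g]>0$, then $g\in\mathcal C_\pm$.*

Put $g^\tau=g+\tau g_0$. For small fixed $\delta>0$, (2) gives
$$\mathcal I(g^\tau)=I[g^\tau](\delta)-\int_0^\delta\frac{G[g]+\tau G[g_0]}{H_-[g^\tau]\,H_+[g^\tau]}\,ds.$$
The denominator is at least $bs^{m_-+m_+}$, and $G[g_0]=O(s^M)$. So the contribution of $\tau G[g_0]$ is $O(\tau)$.

As $\tau\downarrow0$, the remaining integral converges to its value at $\tau=0$. This follows from dominated convergence if $\mu[g]\ge m_-[g]+m_+[g]$. Otherwise $G[g]$ has constant sign on $(0,\delta]$, and monotone convergence applies. Hence $\mathcal I(g^\tau)\to I_*[g]$, which proves the claim.

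**Claim C.** *If $g$ is tame and not exceptional, and $\mu[g]=n$, then $g\in\mathcal C_{-\gamma[g]}$.*

If $n<m_-[g]+m_+[g]$, then $I_*[g]=-\gamma[g]\cdot\infty$, and Claim B applies. Otherwise $m_-[g]=m_+[g]$. Since $g$ is not exceptional, this common order is at least $2$.

For $0<\alpha<1$ put $F_\alpha=(g-\alpha g_1)/g_0$. Uniformly in $\alpha$,
$$F_\alpha(x_\pm(s))=H_\pm[g](s)-\alpha s+O(s^M).$$
So $F_\alpha$ vanishes at both corners and is negative just inside them. Its minimum on $L$ is $-\tau_\alpha$, with $0<\tau_\alpha=O(\alpha)$. The minimum points are interior. They satisfy $g<\alpha g_1$, so they approach the corners as $\alpha\to0$.

Since $M>n$, the difference
$$F_\alpha(x_+(s))-F_\alpha(x_-(s))=G[g](s)+O(s^M)$$
has sign $\gamma[g]$ on an interval $(0,s_0)$ independent of $\alpha$. For small $\alpha$, the minimum is therefore attained in $L_{-\gamma[g]}$. By Claim A,
$$g-\alpha g_1+\tau_\alpha g_0\in\mathcal C_{-\gamma[g]}.$$
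Letting $\alpha\to0$ proves the claim.

We now prove (14) in three cases.

*Case 1: $I_*=0$.* If both sides are obstructed, apply Claim A twice. Otherwise neither side is obstructed. Since $M>m_\pm$, the function $f+\beta x\omega$ is tame for small $|\beta|$, and
$$I_*[f+\beta x\omega]=-\beta\int_L\frac{x\kappa\,\omega}{f\,(f+\beta x\omega)}\,dx.$$
Because $x\kappa>0$ for $x\neq0$, this has the sign of $-\beta$. Apply Claim B and let $\beta\to0$ from each side.

*Case 2: $I_*\ne0$ and $n<\mu$.* For $\beta>0$, the function $g=f+\beta e_\pm$ is tame. It has $\mu[g]=n$, $\gamma[g]=\pm1$ and $m_\mp[g]=m_\mp$.

Suppose $g$ were exceptional, with common order $m\le1$ and $n\ge2m$. Then $m_\mp=m$ and $\mu>2m$, which forces $m_\pm=m$. So $\Gamma$ would be exceptional, and $n\le\mathcal N-2=2m-1$. This is a contradiction.

Hence Claim C gives $f+\beta e_\pm\in\mathcal C_\mp$ for both signs. Let $\beta\to0$.

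*Case 3: $I_*\ne0$ and $n=\mu$.* Now $\mathcal N\ge\mu+2$, so $\Gamma$ is not exceptional and $\gamma I_*>0$. If a side is obstructed, it is $L_\gamma$, and Claim A gives $f\in\mathcal C_\gamma$. If neither is obstructed, Claim B gives the same conclusion.

For $\beta>0$, the function $f+\beta\omega$ is tame and has the same $m_\pm$, $\mu$ and $\gamma$ as $f$. By Claim C it lies in $\mathcal C_{-\gamma}$. Let $\beta\to0$.

This proves (14) and the proposition. ∎

**Proof of part (b).** On the open set of positive $g\in f+\theta\mathcal P$, the map
$$g\mapsto\bigl(I[g](0),\,I[g]'(0),\dots,I[g]^{(N-1)}(0)\bigr)\tag{15}$$
is a submersion. Indeed, its derivative in the direction $x\omega$ has nonzero first component, and the other components vanish. For $0\le j\le N-2$, the derivative of $I'=1/H_--1/H_+$ in the direction $\theta\,(\eta_+-x)^j(x-\eta_-)^M$ has order exactly $j$ at $s=0$. These $N$ directions have independent images.

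By Proposition 2 and this submersion property, there is a positive $\hat g$, arbitrarily close to $f$, such that $I[\hat g]$ has order exactly $N-1$ at $0$. The base system with sliding field $\hat g$ has invariant $\mathcal N[\hat g]=N$. Part (a) therefore gives an arbitrarily small $\delta>0$ with the following property:

(∗) If $\varepsilon$, $|\lambda|$ and $\|g-\hat g\|$ are less than $\delta$, then at most $N$ periodic orbits, counted with multiplicity, lie within distance $\delta$ of $\Gamma$.

Choose $t_N\in(0,d)$ so small that $I[\hat g](t_N)$ has the sign of the leading Taylor coefficient, and that $\Gamma_s$ is within $\delta/2$ of $\Gamma$ for $0\le s\le t_N$.

If $N\geq2$, use (15) to give the coefficient of $s^{N-2}$ the opposite sign, keeping the lower coefficients zero. Make the change so small that the sign at $t_N$ persists. The opposite sign is then taken at some $t_{N-1}\in(0,t_N)$. Continue in this way down to the constant coefficient.

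We obtain a positive $g$ with $\|g-\hat g\|<\delta$, and points $0<t_1<\dots<t_N$ at which $I[g]$ alternates in sign.

Fix this $g$ and apply Proposition 1 to it, with $\lambda$ as the only unfolding parameter. By property 4, for each small $\varepsilon$ there is $\lambda(\varepsilon)$ with $|\lambda(\varepsilon)|\le C_0\varepsilon$ and $\Delta(0)=0$. For this value,
$$\Delta(t_i)=\int_0^{t_i}e^{J_+/\varepsilon}\,ds-\int_0^{t_i}e^{J_-/\varepsilon}\,ds.$$
The functions $J_\pm$ converge uniformly to the increasing functions $I_\pm[g]$. Hence
$$\varepsilon\log\int_0^{t_i}e^{J_\pm/\varepsilon}\,ds\to I_\pm[g](t_i).$$
So for small $\varepsilon$, $\Delta(t_i)$ has the sign of $-I[g](t_i)$.

Thus $\Delta$ has $N-1$ distinct zeros in $(t_1,t_N)$, in addition to the zero at $0$. They give $N$ periodic orbits within distance $\delta$ of $\Gamma$. By (∗), each has multiplicity one, so each is a hyperbolic limit cycle. Finally, $\lambda(\varepsilon)/\sqrt\varepsilon\to0$. This proves (b) and the Theorem. ∎
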